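\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\pa}{\partial}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Cut}{Cut}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[A short proof of the Lu--Zhou theorem]{On the essential spectrum under non-negative Ricci curvature at infinity: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Lu and Zhou that every $L^p$ essential spectrum of a complete non-compact manifold is $[0,+\infty)$ when the Ricci curvature is non-negative at infinity. The $L^2$ spectrum is found by applying the Cauchy--Schwarz inequality to the Laplacian comparison theorem. The other exponents follow from a weighted energy estimate. The distance function is not smoothed, the volume need not be distinguished as finite or infinite, and Sturm's theorem is not assumed.
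\end{abstract}

\maketitle

\section{Introduction}

The Laplacian of Euclidean space has spectrum $[0,+\infty)$, and many authors have extended this fact to manifolds of non-negative curvature. The early results needed further assumptions. Escobar~\cite{E} and J. Li~\cite{jli} required a suitable exponential map to be a diffeomorphism, and Donnelly~\cite{Do} required Euclidean volume growth. In 1997, J-P. Wang~\cite{W} treated all complete non-compact manifolds with $\Ric\geq-\delta(n)/r^2$. Lu and Zhou~\cite[Theorem 1]{LZ} then showed that no rate of decay is needed.

\begin{theorem}[Lu--Zhou]\label{main}
Suppose that the complete non-compact Riemannian manifold $M$ satisfies
\begin{equation}\label{ric}
\liminf_{x\to\infty}\,\Ric(x)\geq 0.
\end{equation}
Then for every $p\in[1,+\infty]$, the spectrum and the essential spectrum of $-\Delta$ on $L^p(M)$ are both equal to $[0,+\infty)$.
\end{theorem}

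The proof in~\cite{LZ} smooths the distance function and bounds the Laplacian of the smoothing in $L^1$. It then selects annuli by two iteration arguments, one for infinite and one for finite volume. Finally it applies the theorem of Sturm~\cite{St} that the $L^p$ spectrum is independent of $p$, which rests on heat kernel estimates. For $p=2$, Charalambous and Lu~\cite{CL1} replaced Sturm's theorem by a generalized Weyl criterion, keeping the smoothing and the two iterations. They later gave another proof for $p=2$ using Cheeger--Colding theory~\cite{CL2,CL3}.

In this paper we prove Theorem~\ref{main} without these tools. We begin with the case $p=2$.

\begin{theorem}\label{L2}
Under the assumptions of Theorem~\ref{main}, the $L^2$ spectrum of $-\Delta$ is $[0,+\infty)$.
\end{theorem}

The obstacle to a direct proof is that the Laplacian of a distance function $r$ is only a measure. But on a distant ball of radius $L$, the measure $2n/L-\Delta r$ is positive, so it satisfies the Cauchy--Schwarz inequality. Both of the resulting factors involve only first derivatives of the test functions, and this is all that the proof needs. We have not found this step in the literature on the problem.

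A reader who grants Sturm's results, as~\cite{W,LZ} do, needs only Lemma~\ref{comp} and Section~\ref{s3}. In Section~\ref{s4} we pass to all $p$ without them. Apart from standard functional analysis and elliptic regularity, the paper uses only the Laplacian and volume comparison theorems and the local mean value inequality for subharmonic functions.

Several ideas are borrowed. Cut-off waves $\chi e^{ikr}$ are the usual test functions, and Wang~\cite{W} saw that an upper bound on $\Delta r$ controls its total mass. Testing the equation in weak form is the idea of the Weyl criterion for quadratic forms (see~\cite{KL}), and large distant balls were used in~\cite{CL2,CL3}. Exponential weights go back to Combes and Thomas~\cite{CT}. They were combined with interpolation to study $L^p$ spectra in~\cite{HV,Sh,St}, and Section~\ref{s4} is a short version of that method which estimates no kernels.

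\section{Preliminaries}

Throughout, $M$ is connected, has dimension $n$, and satisfies the assumptions of Theorem~\ref{main}. By~\eqref{ric} the Ricci curvature is bounded below. Since the theorems are invariant under scaling, we assume that $\Ric\geq-(n-1)$. We write $r_x=d(x,\cdot)$ and $B_x(L)=\{r_x<L\}$. Functions may be complex valued, and the product $\nabla u\cdot\nabla v$ is complex bilinear.

Let $H$ be the non-negative self-adjoint operator $-\Delta$ on $L^2(M)$. For $z\notin\sigma(H)$ let $R_z=(H-z)^{-1}$. If $f\in L^2$, then $v=R_zf$ belongs to $W^{1,2}(M)$ and
\begin{equation}\label{weak}
\int_M(\nabla v\cdot\nabla\psi-zv\psi)=\int_M f\psi
\qquad\text{for all }\psi\in W^{1,2}(M).
\end{equation}
For $1\leq p<\infty$, the heat semigroup extends from $L^2\cap L^p$ to a strongly continuous contraction semigroup $e^{-tH_p}$ on $L^p$ (see~\cite{Da}). As usual, $H_\infty=H_1^*$. The $L^p$ spectrum is $\sigma(H_p)$, and the essential spectrum is obtained by removing the isolated eigenvalues of finite multiplicity.

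For $L>0$, let $K_L$ be the set of points $y$ such that the inequality
\[
\Ric\geq-(n-1)L^{-2}
\]
fails somewhere in $B_y(L)$. By~\eqref{ric} every $K_L$ is bounded, and by our normalization $K_{1/2}$ is empty.

\begin{lemma}\label{comp}
For all $x\in M$ and $L>0$, we have $\Delta r_x\leq 2n/L$ outside $K_L\cup B_x(L)\cup\Cut(x)$.
\end{lemma}

{\bf Proof.} Let $y$ lie outside this set, and let $x'$ be the point of the minimal geodesic from $x$ to $y$ with $d(x',y)=L$. Both $r_x$ and $r_{x'}$ are smooth near $y$, and by the triangle inequality $r_x-r_{x'}$ has a maximum at $y$. The Laplacian comparison theorem along the segment from $x'$ to $y$ gives
\[
\Delta r_x(y)\leq\Delta r_{x'}(y)\leq\frac{(n-1)\coth 1}{L}\leq\frac{2n}{L}.
\]
\qed

\smallskip

In polar coordinates at $x$, write the volume form as $J(t,\theta)\,dt\,d\theta$, with $J=0$ from the cut distance $c(\theta)$ on. Recall that
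\begin{equation}\label{polar}
\pa_tJ=J\,\Delta r_x\qquad\text{for }0<t<c(\theta).
\end{equation}

The remaining two results are used only in Section~\ref{s4}. The first is a form of~\cite[Proposition 1]{St}, and we include a proof.

\begin{lemma}\label{growth}
For every $\eps>0$ there is a constant $C(\eps)$ such that
\[
\int_Me^{-\eps r_x}\leq C(\eps)\vol B_x(1)\qquad\text{for all }x\in M.
\]
\end{lemma}

{\bf Proof.} Let $L=4n/\eps$. Along a minimal geodesic from $x$, Lemma~\ref{comp} gives $\Delta r_x\leq 4n$ for $t\geq1/2$. It also gives $\Delta r_x\leq\eps/2$ except while the geodesic is in $B_x(L)\cup K_L$. As the geodesic is minimal, it spends a total time of at most $D=L+\diam K_L$ there. Hence by~\eqref{polar},
\[
J(t,\theta)\leq e^{4nD+\eps t/2}J(s,\theta)\qquad\text{for }\tfrac12\leq s\leq1\leq t,
\]
the case $t\geq c(\theta)$ being trivial. Multiplying by $e^{-\eps t}$ and integrating in $s$, $t$ and $\theta$, we get
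\[
\frac12\int_{M\setminus B_x(1)}e^{-\eps r_x}\leq\frac2\eps\,e^{4nD}\vol B_x(1).
\]
Since $D$ does not depend on $x$, the lemma follows.
\qed

\smallskip

The second is the mean value inequality of~\cite{LS}; see also~\cite[Chapter II]{SY}.

\begin{theorem}[Li--Schoen]\label{mv}
Let $N$ be a complete non-compact manifold of dimension $m$ with $\Ric\geq-(m-1)$. If $F\geq0$ is a smooth subharmonic function on $N$, then for every $q\in N$,
\[
F(q)^2\leq\frac{C(m)}{\vol B_q(2)}\int_{B_q(2)}F^2.
\]
\end{theorem}

\section{Proof of Theorem~\ref{L2}}\label{s3}

Since $H\geq0$, it suffices to reach a contradiction from the assumption that $k^2\notin\sigma(H)$ for some $k\geq0$. In this section $C$ denotes constants depending only on $n$, $k$ and $\|R_{k^2}\|$.

Let $L\geq1$. Choose a ball $B=B_y(L)$ disjoint from $K_L$ and a point $o$ with $d(o,y)=2L$. Put
\[
r=r_o,\qquad \chi=\max(1-r_y/L,\,0),\qquad V=\vol B.
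\]
Then $0\leq\chi\leq1$ and $|\nabla\chi|\leq1/L$. Since $\Ric\geq-(n-1)L^{-2}$ on $B$, the volume comparison theorem gives
\begin{equation}\label{lower}
\int_M\chi^2\geq\frac14\vol B_y(L/2)\geq c(n)V,\qquad c(n)>0.
\end{equation}

For a Lipschitz function $\varphi$ vanishing outside $B$, define
\[
T(\varphi)=\int_M\Big(\nabla r\cdot\nabla\varphi+\frac{2n}{L}\varphi\Big).
\]
If $\varphi\geq0$, then $T(\varphi)\geq0$. Indeed, in polar coordinates at $o$, Lemma~\ref{comp} and~\eqref{polar} give $(\pa_t\varphi+\frac{2n}L\varphi)J\geq\pa_t(\varphi J)$. The right side has non-negative integral over $(0,c(\theta))$, because $\varphi J$ is non-negative and vanishes near $t=0$. Therefore $(w_1,w_2)\mapsto T(\chi w_1\overline{w_2})$ is a non-negative Hermitian form on locally Lipschitz functions, and the Cauchy--Schwarz inequality gives
\begin{equation}\label{cs}
|T(\chi w)|^2\leq T(\chi)\,T(\chi|w|^2).
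\end{equation}

Now let
\[
u=\chi e^{ikr},\qquad v=R_{k^2}u,\qquad w=e^{-ikr}v.
\]
By elliptic regularity $v$ is $C^1$, so $w$ is locally Lipschitz. We have $\int|u|^2\leq V$ and hence $\int|v|^2\leq CV$. Taking $\psi=\bar v$ in~\eqref{weak} gives $\int|\nabla v|^2\leq CV$. Thus
\begin{equation}\label{energy}
\int_M(|w|^2+|\nabla w|^2)\leq CV.
\end{equation}
From the definition of $T$ and~\eqref{energy} we read off $T(\chi)\leq CV/L$ and $T(\chi|w|^2)\leq CV$. So by~\eqref{cs},
\begin{equation}\label{small}
|T(\chi w)|\leq CV/\sqrt L.
\end{equation}

Finally, take $\psi=\bar u$ in~\eqref{weak}. Since $|\nabla r|=1$ almost everywhere, the terms containing $k^2$ cancel:
\begin{align*}
\int_M\chi^2
&=\int_M\Big((\nabla w+ikw\nabla r)\cdot(\nabla\chi-ik\chi\nabla r)-k^2\chi w\Big)\\
&=-ik\,T(\chi w)+\int_B\Big((\nabla w+2ikw\nabla r)\cdot\nabla\chi+\frac{2nik}{L}\chi w\Big).
\end{align*}
By~\eqref{energy}, the last integral has modulus at most $\frac CL\int_B(|w|+|\nabla w|)\leq CV/L$. Together with~\eqref{lower} and~\eqref{small}, this yields
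\[
c(n)V\leq CV/\sqrt L,
\]
which is false for large $L$.
\qed

\section{Proof of Theorem~\ref{main}}\label{s4}

For $p\neq2$ we must also exclude spectrum off the half line. This comes from the following estimate.

\begin{prop}\label{bound}
For every $z\in\mathbb C\setminus[0,+\infty)$ there is a constant $C$ such that $\|R_zf\|_{\infty}\leq C$ for all $f\in C_c^\infty(M)$ with $|f|\leq1$.
\end{prop}

{\bf Proof.} Here $C$ denotes constants depending only on $M$ and $z$. Let $\eps>0$ be the distance from $0$ to the segment joining $1$ and $-z$ in $\mathbb C$. Fix $x\in M$, and put
\[
v=R_zf,\qquad\omega=e^{-\eps r_x},\qquad
a^2=\int_M\omega|\nabla v|^2,\qquad b^2=\int_M\omega|v|^2.
\]
Since $\omega$ is bounded and $|\nabla\omega|\leq\eps\omega$, we may take $\psi=\omega\bar v$ in~\eqref{weak}. By the choice of $\eps$,
\[
\eps(a^2+b^2)\leq|a^2-zb^2|
=\Big|\int_M(\omega f\bar v-\bar v\,\nabla v\cdot\nabla\omega)\Big|
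\leq b\Big(\int_M\omega\Big)^{1/2}+\eps ab.
\]
As $ab\leq(a^2+b^2)/2$, it follows that $b^2\leq4\eps^{-2}\int\omega$. By Lemma~\ref{growth}, the smooth function $h=(1+|v|^2)^{1/2}$ therefore satisfies
\begin{equation}\label{average}
\int_{B_x(2)}h^2\leq e^{2\eps}\Big(b^2+\int_M\omega\Big)\leq C\vol B_x(1).
\end{equation}

We have $h\Delta h+|\nabla h|^2=\operatorname{Re}(\bar v\Delta v)+|\nabla v|^2$ and $|\nabla h|\leq|\nabla v|$, so
\[
\Delta h\geq-|\Delta v|=-|zv+f|\geq-(|z|+1)h.
\]
Thus $F(y,t)=h(y)e^{t\sqrt{|z|+1}}$ is subharmonic on $M\times\mathbb R$. The ball of radius $2$ about $(x,0)$ contains $B_x(1)\times(-1,1)$ and is contained in $B_x(2)\times(-2,2)$. By Theorem~\ref{mv} and~\eqref{average},
\[
|v(x)|^2\leq F(x,0)^2\leq\frac{C}{\vol B_x(1)}\int_{B_x(2)}h^2\leq C.
\]
\qed

\smallskip

{\bf Proof of Theorem~\ref{main}.} For $z\notin[0,+\infty)$ and $1\leq p\leq\infty$, let
\[
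N_p(z)=\sup\{\|R_zf\|_p:\ f\in L^2\cap L^p,\ \|f\|_p\leq1\}.
\]
By~\eqref{weak}, $\int fR_zg=\int gR_zf$ for $f,g\in L^2$. By duality, $N_p=N_{p'}$ for conjugate exponents, and Proposition~\ref{bound} gives $N_1<\infty$. We apply the Riesz--Thorin theorem between $p$ and $p'$, and between $1$ and $\infty$. With Theorem~\ref{L2}, we obtain
\begin{equation}\label{chain}
\frac1{\dist(z,[0,+\infty))}=N_2(z)\leq N_p(z)\leq N_1(z)<\infty.
\end{equation}

Let $p<\infty$. By~\eqref{chain}, $R_z$ extends from $L^2\cap L^p$ to a bounded operator $S$ on $L^p$, of norm $N_p(z)$. The operator $G=(H_p+1)^{-1}=\int_0^\infty e^{-t}e^{-tH_p}dt$ agrees with $R_{-1}$ on $L^2\cap L^p$. So the resolvent identity extends by density to
\[
S=G\big(I+(z+1)S\big)=\big(I+(z+1)S\big)G,
\]
which says that $S=(H_p-z)^{-1}$. Hence $\sigma(H_p)\subset[0,+\infty)$. By~\eqref{chain}, the norm of this resolvent tends to infinity as $z$ approaches any $\lambda\geq0$, so every such $\lambda$ lies in $\sigma(H_p)$.

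Thus $\sigma(H_p)=[0,+\infty)$ for $p<\infty$, and also for $p=\infty$ since $\sigma(H_1^*)=\sigma(H_1)$. This set has no isolated points, so it is also the essential spectrum.
\qed

\begin{remark}
The conclusion is the same if the essential spectrum is defined by the failure of $H_p-\lambda$ to be Fredholm. Indeed, a boundary point of the spectrum at which the operator is Fredholm must be isolated in the spectrum~\cite[Chapter IV, \S5]{K}.
\end{remark}

\section{Further Discussions}

The two parts of the proof use~\eqref{ric} differently. Section~\ref{s3} needs only that, for every $L\geq1$, the inequality $\Ric\geq-(n-1)L^{-2}$ holds on some ball of radius $2L$. It therefore shows that the $L^2$ spectrum is $[0,+\infty)$ on any complete non-compact manifold containing balls of radii $R_i\to\infty$ on which $\Ric\geq-\delta_i$, with $\delta_i\to0$. This recovers, without Cheeger--Colding theory, the case of functions in~\cite[Theorem 1.3]{CL2}.

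Proposition~\ref{bound} needs only a lower Ricci bound and the conclusion of Lemma~\ref{growth}. These two conditions confine the $L^p$ spectrum to the half line, but they do not force it to fill the half line. They hold on infinite cyclic coverings of compact manifolds, and Schoen and Tran~\cite{ST} showed that the essential spectrum of such a covering can have gaps.

\end{document}
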